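\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\ar}{{\rm ar}}
\newcommand{\ex}{{\rm ex}}

\title{A Short Proof for the Anti-Ramsey Numbers of Expansions of Doubly Edge-critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number $\ar(n,r,H)$ is the least number of colors that forces a rainbow copy of the $r$-graph $H$ in an edge-colored complete $r$-graph of order $n$. Li, Tang and Yan found this number for large $n$ when $H$ is the expansion $F^{(r)}$ of a doubly edge-$p$-critical 2-graph $F$ and $p>r\geq 3$. Their proof rests on hypergraph stability and a long case analysis. In this paper we give a short proof of their result in full. We work with the 2-graph of pairs of large codegree, and one argument serves all uniformities. The only theorem quoted in the proof is the Erd\H{o}s--Stone theorem, in its clique-counting form when $r\geq 4$.
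\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets, called edges, of a vertex set $V(H)$, and $|H|$ denotes its number of edges. Write $[n]=\{1,\ldots,n\}$, and let $K_n^r$ consist of all $r$-subsets of $[n]$. A family of colored edges is \emph{rainbow} if its colors are pairwise different. The \emph{anti-Ramsey number} $\ar(n,r,H)$ is the least $c$ for which every coloring of the edges of $K_n^r$ that uses $c$ or more colors has a rainbow copy of $H$. It is closely related to the \emph{Tur\'an number} $\ex(n,r,H)$, the largest size of an $H$-free $r$-graph of order $n$.

The subject goes back to Erd\H{o}s, Simonovits and S\'os \cite{ESS}, who showed that $\ar(n,2,K_{p+1}^2)=\ex(n,2,K_p^2)+2$ when $p\geq 3$ and $n$ is large. Montellano-Ballesteros and Neumann-Lara \cite{MN} later settled the remaining values of $n$. Further results on 2-graphs are collected in \cite{FMO}.

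A 2-graph $F$ is called \emph{doubly edge-$p$-critical} if no single edge can be deleted to make $F$ $(p-1)$-colorable, while $\chi(F-f_1-f_2)=p-1$ for some edges $f_1,f_2$. Given a partition of $V(F)$ into $p-1$ parts, call an edge \emph{internal} if it lies inside a part. Thus every such partition has at least two internal edges, and some partition has exactly two. Among the partitions with at most one internal edge in each part, let $\ell$ be the least number of internal edges, and put $\ell=p$ if there is no such partition. Then $2\leq \ell\leq p$, and $F$ is said to be in \emph{class $\ell$}.

An $r$-set is \emph{crossing} for a partition of $[n]$ if no two of its vertices lie in the same part. Let $T_p(n,r)$ consist of the crossing $r$-sets of a partition into $p-1$ parts whose sizes differ by at most one, and put $t_p(n,r)=|T_p(n,r)|$. Jiang and Pikhurko extended the result on cliques as follows.

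\begin{theorem}[\cite{JP}]
Let $p\geq 3$, and let $F$ be a doubly edge-$p$-critical 2-graph in class $\ell$. Then $\ar(n,2,F)=t_p(n,2)+\ell$ for all sufficiently large $n$.
\end{theorem}

For $r\geq 3$, the \emph{expansion} $F^{(r)}$ is formed by enlarging every edge of $F$ with $r-2$ new vertices, different edges receiving disjoint sets. Exact anti-Ramsey results are known for matchings \cite{OY,FK} and for expansions of paths and cycles \cite{GLS,TLY}. The purpose of this paper is to give a short proof of the next two theorems of Li, Tang and Yan.

\begin{theorem}[\cite{LTY}]\label{thm3}
Let $p>3$, and let $F$ be a doubly edge-$p$-critical 2-graph in class $\ell$. Then $\ar(n,3,F^{(3)})=t_p(n,3)+\ell$ for all sufficiently large $n$.
\end{theorem}

\begin{theorem}[\cite{LTY}]\label{thm4}
Let $p>r\geq 4$, and let $F$ be a doubly edge-$p$-critical 2-graph. Then $\ar(n,r,F^{(r)})=t_p(n,r)+2$ for all sufficiently large $n$.
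\end{theorem}

Independently, Liu and Song \cite{LS} used a removal-type theorem and stability to treat complete multipartite graphs with two added edges. Their results give the upper bound in Theorem \ref{thm4}, and in Theorem \ref{thm3} for $\ell\in\{2,p\}$. The proof in \cite{LTY} adapts Pikhurko's method \cite{Pik}. It starts from the stability theorem for expansions \cite{Mub,Pik}, takes an optimal partition, and weighs the non-crossing edges against the missing crossing edges. This takes nine subcases and a vertex-moving argument for each theorem.

Our proof needs no hypergraph stability, no optimal partition and no count of missing edges. The main point is Lemma \ref{mono}: if the pairs of large codegree form an almost complete multipartite graph on $V_1,\ldots,V_{p-1}$, then \emph{all} $r$-sets with at least two vertices in a given $V_i$ have the same color. We use this twice. It first shows that there are no exceptional vertices, so that the classes can be chosen to cover $[n]$. It then reduces both theorems to deciding how many of $p-1$ colors can be different.

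Several ingredients are borrowed. Pairs of large codegree and their greedy extension are used in \cite{Pik,LTY}. The lower bound colorings, and the device of comparing two edges with a third, are taken from \cite{LTY}. The connection between expansions and clique counts in 2-graphs is developed by Gerbner \cite{Ger}. Deleting vertices of small degree goes back to Simonovits \cite{Sim}; see \cite{CGZ} for a recent use with expansions. Lemma \ref{graph} is a form of a theorem of Erd\H{o}s and Simonovits \cite{ESi}, and we include its standard proof.

Section 2 contains the part of the argument common to all $r$. Theorems \ref{thm3} and \ref{thm4} are deduced in Sections 3 and 4.

\section{Preliminaries}

Fix $p>r\geq 3$ and a doubly edge-$p$-critical 2-graph $F$. Put
\[
k=p-1,\qquad s=|V(F^{(r)})|,\qquad t(n)=t_p(n,r).
\]
Then $F$ has at most $s$ vertices and at most $s$ edges. Making two parts more equal does not decrease the number of crossing $r$-sets, so every partition of $[n]$ into $k$ parts has at most $t(n)$ of them. Deleting a vertex from a largest part of $T_p(n,r)$ shows that
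\begin{equation}\label{diff}
t(n)-t(n-1)=\binom{k-1}{r-1}\Big(\frac nk\Big)^{r-1}+O(n^{r-2}).
\end{equation}
We write $d_H(v)$ for the number of edges of $H$ containing $v$. In asymptotic statements, $n$ tends to infinity through some infinite set of integers, error terms are uniform over the vertices, and conclusions are asserted for large $n$.

The following is the one result that we quote. The case $q=2$ is the Erd\H{o}s--Stone theorem \cite{ESt}, and no other case is needed when $r=3$.

\begin{lemma}[{\cite[Proposition 2.2]{AS}}]\label{cliques}
Let $H$ be a fixed 2-graph with $\chi(H)=k>q\geq 2$. As $m\to\infty$, an $H$-free 2-graph of order $m$ has at most $\binom{k-1}{q}\big(\frac{m}{k-1}\big)^q+o(m^q)$ cliques of order $q$.
\end{lemma}

Let $K(m)$ be the complete $k$-partite 2-graph with $m$ vertices in each class, and let $K^+$ be $K(s)$ with one edge added inside a class. Note that
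\begin{equation}\label{nbhd}
\text{in a $K^+$-free 2-graph, no neighborhood $N(v)$ contains $K(s)$,}
\end{equation}
since replacing a vertex of this $K(s)$ by $v$ would give $K^+$.

Disjoint vertex sets $V_1,\ldots,V_k$ in a 2-graph form a \emph{frame} if each has size $n/k+o(n)$ and, for all $i\neq j$, every vertex of $V_i$ has $o(n)$ non-neighbors in $V_j$. In a frame, boundedly many vertices from classes other than $V_j$ have all but $o(n)$ vertices of $V_j$ as common neighbors. This justifies the greedy choices of vertices below.

\begin{lemma}\label{graph}
If a $K^+$-free 2-graph has $n-o(n)$ vertices and minimum degree at least $(1-1/k)n-o(n)$, then its vertex set can be partitioned into a frame.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Stone theorem, the graph contains $K(m)$ for some $m=m(n)\to\infty$. Let $A_1,\ldots,A_k$ be its classes and $A$ their union. By (\ref{nbhd}), each vertex $v$ has fewer than $s$ neighbors in some class $A_{i(v)}$. Hence
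\[
g(v)=(k-1)m+s-|N(v)\cap A|
\]
is nonnegative, and $v$ has at most $g(v)$ non-neighbors in $A\setminus A_{i(v)}$. The degrees of the vertices of $A$ sum to at least $(k-1)mn-o(mn)$, so $\sum_v g(v)=o(mn)$. Therefore the sets
\[
W_i=\{v: i(v)=i,\ g(v)\leq m/(2s)\},\qquad i\in[k],
\]
cover all but $o(n)$ vertices.

Any $s$ vertices of $W_i$ have at least $m/2\geq s$ common neighbors in each $A_j$ with $j\neq i$. As there is no $K^+$, they span no edge. So $W_i$ is independent or has fewer than $s$ vertices, and the degree condition gives $|W_i|\leq n/k+o(n)$. It follows that every $W_i$ is an independent set of size $n/k+o(n)$. By the degree condition again, $W_1,\ldots,W_k$ form a frame.

Each remaining vertex $v$ has $o(n)$ neighbors in some $W_i$. Indeed, if it had $\varepsilon n$ neighbors in every class for a fixed $\varepsilon>0$, we could choose a $K(s)$ in $N(v)$ greedily. The degree condition then leaves $v$ only $o(n)$ non-neighbors outside $W_i$. Adding each of the $o(n)$ remaining vertices to such a class gives the required frame.
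\end{proof}

From now on, $C$ denotes an edge-coloring of $K_n^r$ with no rainbow $F^{(r)}$, and $G$ denotes a rainbow subgraph with vertex set $[n]$. Call a pair of vertices \emph{big} if more than $2sn^{r-3}$ edges of $G$ contain it, and \emph{small} otherwise. Let $B$ be the 2-graph of big pairs. Frames and neighbors are always taken in $B$.

Let $V_1,\ldots,V_k$ be a frame, and let $U_1,\ldots,U_k$ be a partition of $V(F)$ whose internal edges are $f_1,\ldots,f_m$. A sequence $(e_1,\ldots,e_m)$ of edges of $K_n^r$ is a \emph{placement} if there is an injection $\phi:f_1\cup\cdots\cup f_m\to[n]$ such that
\begin{itemize}
\item[(a)] $\phi$ sends vertices of $U_i$ into $V_i$, and any two images in different classes form a big pair;
\item[(b)] $\phi(f_j)\subseteq e_j$ for all $j$, and the sets $e_j\setminus\phi(f_j)$ are disjoint from each other and from the image of $\phi$.
\end{itemize}
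Thus a placement is a copy of the expansion of the internal edges that respects the frame. Its edges need not belong to $G$.

\begin{lemma}\label{extend}
The 2-graph $B$ is $K^+$-free, and no placement is rainbow.
\end{lemma}

\begin{proof}
Suppose that $F$ is embedded in $[n]$, that some of its edges have been enlarged, as in $F^{(r)}$, to $r$-sets of different colors, and that all its other edges are big. Enlarge these other edges one at a time. For the current pair $f$, at most $sn^{r-3}$ edges of $G$ contain both $f$ and another vertex already used, and at most $s$ edges of $G$ have a color already used. Since $f$ is big, some edge of $G$ containing $f$ is of neither kind. We end with a rainbow $F^{(r)}$, so this situation cannot occur.

Since $F$ has a partition with just two internal edges $f_1,f_2$, we have $F-f_1\subseteq K^+$. A copy of $K^+$ in $B$ would thus give the situation above, with $f_1$ enlarged by arbitrary new vertices.

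A rainbow placement would give it too. Extend $\phi$ to $V(F)$ one vertex at a time, sending each vertex of $U_i$ to an unused vertex of $V_i\setminus(e_1\cup\cdots\cup e_m)$ adjacent to all earlier images in other classes. Then every edge of $F$ that is not internal is mapped to a big pair.
\end{proof}

For disjoint sets $V_1,\ldots,V_k\subseteq[n]$, put $E_i=\{e\in K_n^r:|e\cap V_i|\geq 2\}$. The other vertices of such an edge may lie anywhere in $[n]$.

\begin{lemma}\label{mono}
If $V_1,\ldots,V_k$ form a frame, then each $E_i$ is monochromatic.
\end{lemma}

\begin{proof}
Any two members of $E_i$ are disjoint from a third, so it suffices to compare disjoint $e,e'\in E_i$. Fix pairs $\{u,v\}\subseteq e\cap V_i$ and $\{u',v'\}\subseteq e'\cap V_i$. Take a partition of $V(F)$ with exactly two internal edges, labeled so that $f_1\subseteq U_i$, and let $U_j$ be the part containing $f_2$. We choose an $r$-set $e''$ as follows.

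If $f_1$ and $f_2$ are disjoint, take $e''\subseteq V_j\setminus(e\cup e')$, consisting of common neighbors of $u,v,u',v'$ in case $j\neq i$, and send $f_2$ to any pair in $e''$. If $f_1$ and $f_2$ meet, then $j=i$. In this case let $e''$ consist of $u,u'$ and $r-2$ vertices outside $e\cup e'$, and send $f_2$ to $\{u,u'\}$.

In both cases $(e,e'')$ and $(e',e'')$ are placements, with $f_1$ sent to $\{u,v\}$ and to $\{u',v'\}$ respectively. (A common vertex of $f_1$ and $f_2$ goes to $u$ and to $u'$ respectively.) Lemma \ref{extend} gives $C(e)=C(e'')=C(e')$.
\end{proof}

\begin{lemma}\label{span}
If $d_G(v)\geq t(n)-t(n-1)$ for every $v\in[n]$, then $[n]$ can be partitioned into a frame.
\end{lemma}

\begin{proof}
Let $D$ be the set of edges of $G$ that contain a small pair. We apply the following claim twice.

\begin{claim}\label{twice}
If $U\subseteq[n]$ has size $n-o(n)$ and $d_D(v)=o(n^{r-1})$ for all $v\in U$, then $U$ can be partitioned into a frame.
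\end{claim}

\begin{proof}
Let $v\in U$. Removing $v$ from an edge of $G\setminus D$ through $v$ leaves a clique of order $r-1$ in $B[N(v)]$. This graph is $K(s)$-free by Lemma \ref{extend} and (\ref{nbhd}). As $k>r-1$, (\ref{diff}) and Lemma \ref{cliques} yield
\[
\binom{k-1}{r-1}\Big(\frac nk\Big)^{r-1}-o(n^{r-1})\leq d_{G\setminus D}(v)\leq \binom{k-1}{r-1}\Big(\frac{d_B(v)}{k-1}\Big)^{r-1}+o(n^{r-1}).
\]
Hence $d_B(v)\geq(1-1/k)n-o(n)$, and Lemma \ref{graph} applies to $B[U]$.
\end{proof}

Since $|D|\leq\binom n2\cdot 2sn^{r-3}=O(n^{r-1})$, all but $O(\sqrt n)$ vertices satisfy $d_D(v)\leq n^{r-3/2}$. Claim \ref{twice} partitions these vertices into a frame $V_1,\ldots,V_k$. By the definition of a frame, only $o(n^2)$ small pairs fail to lie inside a class.

Now let $v$ be \emph{any} vertex, and count the edges of $D$ through $v$. At most $k$ of them lie in $E_1\cup\cdots\cup E_k$, by Lemma \ref{mono} and because $G$ is rainbow. At most $2sn^{r-2}$ of them contain a small pair that includes $v$. Each of the others contains a small pair that avoids $v$ and does not lie inside a class. Therefore
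\[
d_D(v)\leq k+2sn^{r-2}+o(n^2)\cdot n^{r-3}=o(n^{r-1}).
\]
So Claim \ref{twice} applies with $U=[n]$.
\end{proof}

\begin{lemma}\label{reduce}
Fix an integer $\lambda\geq 1$, and suppose that $\ar(N,r,F^{(r)})>t(N)+\lambda$ for infinitely many $N$. Then for infinitely many $n$ there are $C$ and $G$ as above, and a frame, such that at least $\lambda$ colors appear on $E_1\cup\cdots\cup E_k$.
\end{lemma}

\begin{proof}
Take a coloring of $K_N^r$ with at least $t(N)+\lambda$ colors and no rainbow $F^{(r)}$, and select one edge of each color. While the resulting $r$-graph, of current order $m$, has a vertex of degree less than $t(m)-t(m-1)$, delete that vertex. Each deletion raises the excess of the number of edges over $t(m)$ by at least one. We end with a rainbow $r$-graph $G$, of order $n$ say, with minimum degree at least $t(n)-t(n-1)$ and
\[
\binom nr\geq|G|\geq t(n)+\lambda+(N-n).
\]
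In particular $n\to\infty$ as $N\to\infty$. Identify $V(G)$ with $[n]$, and let $C$ be the restricted coloring. Lemma \ref{span} partitions $[n]$ into a frame. At most $t(n)$ edges of $G$ are crossing, so at least $\lambda$ lie in $E_1\cup\cdots\cup E_k$, and their colors are different.
\end{proof}

\section{3-uniform hypergraphs}

\begin{proof}[Proof of Theorem \ref{thm3}]
We begin with the lower bound. Let $V_1,\ldots,V_k$ be the parts of $T_p(n,3)$. Every non-crossing triple lies in exactly one $E_i$; give it the color $\min\{i,\ell-1\}$. Give each crossing triple a new color of its own. This uses $t(n)+\ell-1$ colors. A rainbow $F^{(3)}$ would induce a partition of $V(F)$ with at most one internal edge in each part and at most $\ell-1$ in all, which is impossible in class $\ell$. Hence $\ar(n,3,F^{(3)})\geq t(n)+\ell$.

Suppose that the upper bound fails for infinitely many $n$, and take the frame given by Lemma \ref{reduce} with $\lambda=\ell$. Each $E_i$ has a single color by Lemma \ref{mono}. So $\ell\leq k$, and we may assume that $E_1,\ldots,E_\ell$ have different colors. As $F$ is in class $\ell<p$, it has a partition with one internal edge in each of $U_1,\ldots,U_\ell$ and no others. Choose triples $e_i\subseteq V_i$ for $i=1,\ldots,\ell$ in turn, each consisting of common neighbors of all vertices in the earlier triples. Then $(e_1,\ldots,e_\ell)$ is a rainbow placement, contrary to Lemma \ref{extend}.
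\end{proof}

\section{\texorpdfstring{$r$-uniform hypergraphs with $r\geq 4$}{r-uniform hypergraphs with r at least 4}}

\begin{proof}[Proof of Theorem \ref{thm4}]
Give the edges of $T_p(n,r)$ different colors, and use one more color on all other edges. A rainbow $F^{(r)}$ would induce a partition of $V(F)$ into $k$ parts with at most one internal edge, and there is no such partition. Hence $\ar(n,r,F^{(r)})\geq t(n)+2$.

Suppose that the upper bound fails for infinitely many $n$, and take the frame given by Lemma \ref{reduce} with $\lambda=2$. Each $E_i$ has a single color by Lemma \ref{mono}. Since $r\geq 4$, an edge can have two vertices in $V_i$ and two in $V_j$, so $E_i\cap E_j\neq\emptyset$ for all $i\neq j$. Thus only one color appears on $E_1\cup\cdots\cup E_k$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and C.~Shikhelman.
\emph{Many $T$ copies in $H$-free graphs}.
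J. Combin. Theory Ser. B, \textbf{121} (2016), 146--172; arXiv:1409.4192.

\bibitem{CGZ}
X.~Cheng, D.~Gerbner and Y.~Zhang.
\emph{Multicolor hypergraph Tur\'an problems}.
arXiv:2611.40048.

\bibitem{ESi}
P.~Erd\H{o}s and M.~Simonovits.
\emph{On a valence problem in extremal graph theory}.
Discrete Math., \textbf{5} (1973), 323--334.

\bibitem{ESS}
P.~Erd\H{o}s, M.~Simonovits and V.~T. S\'os.
\emph{Anti-Ramsey theorems}.
In Infinite and Finite Sets, Vol. II, Colloq. Math. Soc. J\'anos Bolyai, \textbf{10} (1975), 633--643.

\bibitem{ESt}
P.~Erd\H{o}s and A.~H. Stone.
\emph{On the structure of linear graphs}.
Bull. Amer. Math. Soc., \textbf{52} (1946), 1087--1091.

\bibitem{FK}
P.~Frankl and A.~Kupavskii.
\emph{Two problems on matchings in set families---in the footsteps of Erd\H{o}s and Kleitman}.
J. Combin. Theory Ser. B, \textbf{138} (2019), 286--313.

\bibitem{FMO}
S.~Fujita, C.~Magnant and K.~Ozeki.
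\emph{Rainbow generalizations of Ramsey theory: A survey}.
Graphs Combin., \textbf{26} (2010), 1--30.

\bibitem{Ger}
D.~Gerbner.
\emph{On non-degenerate Tur\'an problems for expansions}.
arXiv:2309.01857.

\bibitem{GLS}
R.~Gu, J.~Li and Y.~Shi.
\emph{Anti-Ramsey numbers of paths and cycles in hypergraphs}.
SIAM J. Discrete Math., \textbf{34} (2020), 271--307.

\bibitem{JP}
T.~Jiang and O.~Pikhurko.
\emph{Anti-Ramsey numbers of doubly edge-critical graphs}.
J. Graph Theory, \textbf{61} (2009), 210--218.

\bibitem{LTY}
T.~Li, Y.~Tang and G.~Yan.
\emph{Anti-Ramsey numbers of expansions of doubly edge-critical graphs in uniform hypergraphs}.
arXiv:2405.11207.

\bibitem{LS}
X.~Liu and J.~Song.
\emph{Hypergraph anti-Ramsey theorems}.
arXiv:2310.01186.

\bibitem{MN}
J.~J. Montellano-Ballesteros and V.~Neumann-Lara.
\emph{An anti-Ramsey theorem}.
Combinatorica, \textbf{22} (2002), 445--449.

\bibitem{Mub}
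D.~Mubayi.
\emph{A hypergraph extension of Tur\'an's theorem}.
J. Combin. Theory Ser. B, \textbf{96} (2006), 122--134.

\bibitem{OY}
L.~\"Ozkahya and M.~Young.
\emph{Anti-Ramsey number of matchings in hypergraphs}.
Discrete Math., \textbf{313} (2013), 2359--2364.

\bibitem{Pik}
O.~Pikhurko.
\emph{Exact computation of the hypergraph Tur\'an function for expanded complete 2-graphs}.
J. Combin. Theory Ser. B, \textbf{103} (2013), 220--225.

\bibitem{Sim}
M.~Simonovits.
\emph{A method for solving extremal problems in graph theory, stability problems}.
In Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 279--319.

\bibitem{TLY}
Y.~Tang, T.~Li and G.~Yan.
\emph{Anti-Ramsey number of expansions of paths and cycles in uniform hypergraphs}.
J. Graph Theory, \textbf{101} (2022), 668--685.

\end{thebibliography}

\end{document}
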